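\documentclass[10pt, leqno]{article}
\usepackage{amssymb, amsmath}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}

\numberwithin{equation}{section}
\newtheorem{statement}{}[section]
\newtheorem{theoreme}[statement]{Theorem}
\newtheorem{lemme}[statement]{Lemma}
\newtheorem{corollaire}[statement]{Corollary}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\T{\mathbb T}
\newcommand\D{\mathbb D}
\newcommand\e{{\rm e}}
\renewcommand\P{\mathbb P}
\newcommand\esp{\mathbb E}
\newcommand\eps{\varepsilon}
\newcommand\ind{{\bf 1}}
\newcommand\qed{\hfill $\square$}
\renewcommand\Re{{\rm Re}\,}
\renewcommand\Im{{\rm Im}\,}
\let\phi=\varphi

\title{Rudin's orthogonality problem on Bergman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent{\bf Abstract.} \emph{We prove that a bounded analytic function $\phi$ whose powers are orthogonal in the Bergman space is a monomial $c z^n$. This solves the Bergman version of Rudin's orthogonality problem. More generally, if $\phi$ is any analytic function on the disk with $\phi (0) = 0$, and if the pull-back by $\phi$ of the measure $(1 - |z|^2)^\alpha\, dA$, $-1 < \alpha \leq 0$, is invariant under rotations, then $\phi$ is a monomial. By results of Sundberg and Bishop, this is false in the limiting case $\alpha = -1$ of the Hardy space.}

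\section{Introduction and notation}

\subsection{Introduction}

An analytic self-map $\phi$ of the unit disk acts on Hardy spaces through the pull-back $m_\phi$ of the length measure, and on Bergman spaces through the pull-back ${\cal A}_\phi$ of the area measure. These measures determine the norm of $F \circ \phi$ for every polynomial $F$, and hence the compactness and the singular numbers of the composition operator $C_\phi$. They are not arbitrary. Lef\`evre, Li, Queff\'elec and Rodr{\'\i}guez-Piazza \cite{LLQR} showed that shrinking a small Carleson window by a factor $\eps$ multiplies its ${\cal A}_\phi$-measure by at most $C \eps^2$. They deduced a compactness criterion on Bergman-Orlicz spaces, and they found that $m_\phi$ and ${\cal A}_\phi$ can differ enough for $C_\phi$ to be compact on $H^\Psi$ and not on ${\mathfrak B}^\Psi$. Behind such results lies the question of which measures are pull-back measures.

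For Hardy spaces, the test case was a question of W. Rudin: if the powers of a bounded analytic function are orthogonal in $H^2$, must it be a multiple of an inner function? Orthogonality means that $m_\phi$ is invariant under rotations. After partial positive results (see \cite{Bourdon}), Sundberg \cite{Sundberg} and Bishop \cite{Bishop} gave counterexamples. Bishop showed that \emph{every} rotation-invariant probability $\mu$ on $\overline{\D}$ with $\int \log (1/|w|)\, d\mu < \infty$ is some $m_\phi$. A description of all the boundary distributions of Hardy functions has just been obtained by Fu, Li and Zhang \cite{FLZ}.

The same question for the Bergman space ${\mathfrak B}^2$ was studied by Guo and Zheng \cite{GZ}. They solved it for univalent functions and for functions analytic in a neighbourhood of $\overline{\D}$. In both cases the Riemann surface of $\phi$ has finitely many sheets, whereas the examples of Sundberg and Bishop have infinitely many, and we know of no result for such functions. The main result of this paper is that, for every $\phi \in H^\infty$:
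\begin{equation}\label{main}
1, \phi, \phi^2, \ldots \text{ are orthogonal in } {\mathfrak B}^2
\quad \Longleftrightarrow \quad \phi (z) = c z^n \text{ for some } c \in \C,\ n \geq 1 \,.
\end{equation}
The two families of pull-back measures are thus of opposite natures: where the Hardy family contains nearly everything, the Bergman family contains only the trivial examples.

The reason is geometric. The density of ${\cal A}_\phi$ is a sum with one term for each sheet. If it is radial, a sheet can stop along a curve transversal to the circles $|w| = r$ only if other sheets start along the same curve. Their densities must then match to the first order, and the strict convexity of the disk forbids that. Most of the work consists in justifying this picture when nothing is known about $\phi$.

\medskip

In Section~\ref{sec invariant}, we state the result (Theorem~\ref{theo main}) for the weights $(1 - |z|^2)^\alpha$, $-1 < \alpha \leq 0$, with no growth condition on $\phi$. We show that $\phi / \phi'$ is bounded (Theorem~\ref{theo bounded}), by means of an estimate for the length of level curves.

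In Section~\ref{sec boundary}, we reduce the theorem to the absence of transversal boundary points. That settles the case $\alpha < 0$.

Section~\ref{sec sheets} contains the main estimate for $\alpha = 0$ (Theorem~\ref{theo sum}): over almost every point, the sheets whose edge is nearby are negligible to the second order. It uses the Hardy-Littlewood maximal function, Markov's inequality for polynomials and a martingale argument.

In Section~\ref{sec matching}, we derive the two matching conditions and show that they are incompatible.

Finally, Section~\ref{sec comparison} gives the consequences for composition operators. We have not been able to treat the weights with $\alpha > 0$.

\subsection{Notation}

We write $\D$ for the open unit disk, $\T$ for the unit circle, $m$ for the normalized length on a circle, $dA$ for the Lebesgue measure of the plane, and $D (a, r)$ for an open disk. We put $\delta (z) = 1 - |z|$. For $\alpha > -1$,
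\begin{displaymath}
d{\cal A}_\alpha = \frac{\alpha + 1}{\pi}\, (1 - |z|^2)^\alpha \, dA \,,
\end{displaymath}
and ${\mathfrak B}^2_\alpha$ is the space of analytic functions in $L^2 ({\cal A}_\alpha)$; ${\mathfrak B}^2 = {\mathfrak B}^2_0$. The pull-back measure is ${\cal A}_{\alpha, \phi} (E) = {\cal A}_\alpha \big( \phi^{-1} (E) \big)$. The letters $C$ and $c$ denote positive constants, which may change from line to line and may depend on $\alpha$ and $\phi$.

\smallskip

Besides Koebe's distortion theorem and the area formula for Lipschitz functions, we shall use the following classical results.

\smallskip

\emph{Lindel\"of's theorem} (see \cite{Pom}). If a bounded analytic function has a limit along an arc ending at $\xi \in \T$, it has the same angular limit at $\xi$, and tends to it uniformly between the arc and the radius.

\emph{Privalov's theorem} (see \cite{Zyg}, Chapter~XIV). An analytic function which is bounded in a Stolz angle at each point of a measurable set $E \subseteq \T$ has a finite angular limit at almost every point of $E$.

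\emph{Beurling's projection theorem} (see \cite{GM}, Chapter~III), in the following form. There is $c_1 \in (0, 1/4)$ such that, if a closed set $\Gamma$ meets every circle $|z - a| = r$ with $c_1 \delta \leq r \leq \delta/4$, then Brownian motion started at $a$ hits $\Gamma$ before it leaves $\overline{D} (a, \delta/4)$ with probability greater than $3/5$.

\emph{The Hardy-Littlewood inequality} (see \cite{Pav}). If $v \geq 0$ is subharmonic on $D (a, r)$ and $p > 0$, then $v (a)^p \leq C_p\, r^{-2} \int_{D (a, r)} v^p \, dA$.


\section{Rotation-invariant pull-back measures}\label{sec invariant}

\begin{theoreme}\label{theo main}
Let $-1 < \alpha \leq 0$ and let $\phi$ be an analytic function on $\D$ with $\phi (0) = 0$. If ${\cal A}_{\alpha, \phi}$ is invariant under rotations, then $\phi (z) = c z^n$ for some $c \in \C$ and some integer $n \geq 1$.
\end{theoreme}

When $\phi$ is integrable, the condition $\phi (0) = 0$ is automatic, since $\phi (0)$ is the barycenter of ${\cal A}_{\alpha, \phi}$. Up to the end of Section~\ref{sec matching}, $\phi$ satisfies the hypotheses of the theorem and is not identically zero.

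\subsection{The density}

We work on the cylinder ${\cal C} = \C / 2 \pi i {\mathbb Z}$, whose points are written $\zeta = t + i \theta$. Set:
\begin{displaymath}
f = \log \phi \colon \D \setminus \phi^{-1} (0) \to {\cal C} \,, \qquad u = \Re f \,, \qquad
X = \frac{\phi}{\phi'} = \frac{1}{f'} \,, \qquad Y (z) = \frac{X (z)}{z} \,\cdot
\end{displaymath}
For $q \geq 0$, the change-of-variable formula reads:
\begin{equation}\label{change}
\int_{\cal C} \ \sum_{f (z) = \zeta} q (z) \, dA (\zeta) = \int_\D q \, |X|^{-2} \, dA \,.
\end{equation}
The pull-back by $f$ of $(1 - |z|^2)^\alpha dA$ therefore has the density
\begin{equation}
\varrho (\zeta) = \sum_{f (z) = \zeta,\ \phi' (z) \neq 0} (1 - |z|^2)^\alpha \, |X (z)|^2 \,,
\end{equation}
which is lower semicontinuous. By hypothesis, there is $\varrho_0 \in L^1 (\R)$ such that $\varrho (t + i \theta) = \varrho_0 (t)$ almost everywhere. We say that $t$ is \emph{good} if $\varrho_0 (t) < \infty$ and this equality holds for almost every $\theta$. Almost every $t$ is good and, by semicontinuity:
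\begin{equation}\label{domination}
\varrho (t + i \theta) \leq \varrho_0 (t) \qquad \text{for every good $t$ and \emph{every} } \theta \,.
\end{equation}

\begin{lemme}
The functions $X$ and $Y$ are analytic on $\D$, and the zeros of $X$ are those of $\phi$.
\end{lemme}

\noindent{\bf Proof.} At a zero of $\phi$, the function $X$ has a simple zero. Suppose that $\phi' (z_0) = 0 \neq \phi (z_0)$. Near $z_0$, one has $|X|^2 \geq c / |f - f (z_0)|$. By \eqref{domination}, $\varrho_0 (t) \geq c / |t - u (z_0)|$ for almost every $t$ near $u (z_0)$, which is impossible since $\varrho_0 \in L^1$. \qed

\medskip

Thus $f$ is locally invertible. If $\phi (z) \neq 0$, we denote by $s_z$ the local inverse of $f$ which sends $f (z)$ to $z$, and we call it the \emph{sheet} through $z$. One has:
\begin{equation}
s_z' = X \circ s_z \,, \qquad s_z'' = (X X') \circ s_z \,.
\end{equation}
A path of ${\cal C}$ issued from $f (z)$, run at unit speed, lifts to a path issued from $z$ whose speed is $|X|$. The lift exists as long as it stays in a compact subset of $\D$, and it depends continuously on the path. In particular, if all the radii of $D (f (z), r)$ lift, then $s_z$ extends analytically to this disk, with values in $\D$.

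We denote by $d (z)$ the largest $r \leq 1$ for which $s_z$ extends in this way. The extension is univalent.

\subsection{Level curves}

The next lemma has nothing to do with rotations. It is in the spirit of the Hayman-Wu theorem \cite{HW}. The quantity $\Theta$ in the proof measures the variation of $v / y$, as in the Carleson estimates of \cite{DLM}.

\begin{lemme}\label{lemma level}
Let $\psi$ be analytic near $\overline{\D}$, with $\psi (0) = 0$, and assume that $|\psi / \psi'| \leq M$ on $\D$. Then, with an absolute constant $C$, for every $t \in \R$:
\begin{displaymath}
\int_{\{ z \in \D \,;\ \log |\psi| = t \}} |\psi / \psi'| \, |dz| \leq C M \,.
\end{displaymath}
\end{lemme}

\noindent{\bf Proof.} Write $z = \e^{i (x + i y)}$, $y > 0$; all the derivatives and integrals below are taken in the variables $(x, y)$. Let $v = \log |\psi| - t$, $V = \nabla v / |\nabla v|^2$ and $\lambda = |V|$. Seen as a complex-valued function, $V = - i \psi / (z \psi')$ is analytic in $x + i y$. By Schwarz's lemma, $\lambda \leq M$. It suffices to bound the integral of $\lambda$ along the curve $\{ v = 0 \}$. Put:
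\begin{displaymath}
\eta = \frac{y\, |V'|}{\lambda} \,, \qquad a = \frac{\lambda v}{y} \,, \qquad b = a - \lambda v_y \,, \qquad
p = \lambda v_x \,, \qquad \kappa = \sqrt{p^2 + b^2} \,,
\end{displaymath}
and $\beta = 1 + b^2$, $\Theta = \kappa^2 \beta^{-5/4}$. Note that $|p| \leq 1$, $y |\nabla \lambda| = \eta \lambda$ and $y^2 \Delta \lambda = \eta^2 \lambda$.

\smallskip

1) We first show that
\begin{equation}\label{packing}
\iint \frac{\lambda}{y} \, (\Theta + \eta^2) \, dx\, dy \leq C M \,.
\end{equation}
One has $b = \lambda q$, where $q = v / y - v_y$. Since $v$ is harmonic, $y^2 \Delta q = 2 q$ and $y \nabla q = (v_x, - q) - y \nabla v_y$; moreover $\lambda y |\nabla v_y| = \eta$. Hence:
\begin{displaymath}
y \nabla b = (p, - b) + O \big( \eta \sqrt{\beta} \big) \,, \qquad
y^2 \Delta b = 2 b + O \big( \eta \kappa + \eta^2 \sqrt{\beta} \big) \,.
\end{displaymath}
Let $G (b) = \beta^{-1/4}$, so that $|G^{(j)}| \leq C \beta^{- 1/4 - j/2}$ for $j = 0, 1, 2$. We get:
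\begin{displaymath}
\frac{y^2}{\lambda} \, \Delta \big( \lambda\, G (b) \big) = \kappa^2 G'' + 2 b\, G' + O \big( \eta \kappa \beta^{-3/4} + \eta^2 \big) \,.
\end{displaymath}
The main term is:
\begin{displaymath}
\kappa^2 G'' + 2 b\, G' = \beta^{-9/4} \Big( - \frac{p^2}{2} + \frac{3}{4}\, p^2 b^2 - \frac{3}{2}\, b^2 - \frac{b^4}{4} \Big) \leq - \frac{\Theta}{4} \,,
\end{displaymath}
and $\kappa \beta^{-3/4} \leq \sqrt{\Theta}$. For a large absolute constant $C$, the function $W = C \lambda - \lambda\, G (b)$ therefore satisfies:
\begin{displaymath}
\Delta W \geq \frac{\lambda}{8 y^2} \, (\Theta + \eta^2) \,, \qquad 0 \leq W \leq C M \,,
\end{displaymath}
outside the finitely many zeros of $\psi$. Being bounded, it extends to a subharmonic function on $\D$. As $y = \log (1 / |z|)$, the Poisson-Jensen formula gives $\iint y\, \Delta W \leq C M$, and \eqref{packing} follows.

\smallskip

2) Let $\chi$ be a smooth function supported in $[-1/2, 1/2]$, with $\chi (0) = 1$. Since $\lambda \nabla v$ is a unit vector, $\kappa \geq 1 - |a|$ and $|b| \leq 1 + |a|$; so $\Theta \geq c$ where $|a| \leq 1/2$. There, we also have $y |\nabla a| \leq 2 + \eta$. Hence:
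\begin{displaymath}
\big| {\rm div} \big( \chi (a)\, V \big) \big| \leq C\, \frac{\lambda}{y} \, (1 + \eta) \, \ind_{\{ |a| \leq 1/2 \}} \leq C\, \frac{\lambda}{y} \, (\Theta + \eta^2) \,.
\end{displaymath}
Apply the divergence theorem to $\chi (a) V$ on the bounded region $\{ v > 0, \ y > y_0 \}$. The flux through $\{ y = y_0 \}$ is at most $C M$, and the flux through $\{ v = 0 \}$ has density $\lambda$. We conclude by \eqref{packing}, letting $y_0$ go to $0$. \qed

\subsection{Boundedness of $\phi / \phi'$}

\begin{theoreme}\label{theo bounded}
The functions $X$ and $Y$ are bounded on $\D$. If $\alpha = 0$, the density $\varrho$ is bounded too.
\end{theoreme}

\noindent{\bf Proof.} Let $\delta > 0$ be small, and let $M$ be the maximum of $|X|$ on $\{ |z| \leq 1 - \delta \}$, attained at $z_0$, with $|z_0| = 1 - \delta$. Write $f (z_0) = t_0 + i \theta_0$ and put $v = (3 \delta^{- \alpha} \varrho_0)^{1/2}$. By \eqref{domination}, $|X (z)| \leq v \big( u (z) \big)$ if $z \in D (z_0, \delta/2)$ and $u (z)$ is good.

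Since $\delta$ is small and $- \alpha / 2 < 1$, there is an interval $I = [t_0 - \eps, t_0 + \eps]$ with $\int_I v = \delta / 8$. Choose a good $t_1 \in I$ with $v (t_1) \leq \delta / (16 \eps)$. Join $f (z_0)$ to any point of the square $I \times [\theta_0 - \eps, \theta_0 + \eps]$ by three segments: the first along $\theta = \theta_0$, the second along $t = t_1$, and the third with $\theta$ constant. The lift of this path has length at most $\delta/8 + \delta/16 + \delta/8 < \delta/2$. So $s_{z_0}$ extends to the square, with values in $D (z_0, \delta/2)$, and Cauchy's inequality gives:
\begin{equation}\label{cauchy}
M \leq \delta / (2 \eps) \,.
\end{equation}

By Lemma~\ref{lemma level}, applied to $\phi \big( (1 - \delta) z \big)$, and by the co-area formula, the set $\{ u \in I, \ |z| \leq 1 - \delta \}$ has area at most $C M \eps$. Therefore:
\begin{displaymath}
2 \pi \int_I \varrho_0 = \int_{\{ u \in I \}} (1 - |z|^2)^\alpha \, dA \leq C \delta^\alpha M \eps + C \delta^{1 + \alpha} \,.
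\end{displaymath}
With the Cauchy-Schwarz inequality and \eqref{cauchy}, we get:
\begin{displaymath}
\Big( \frac{\delta}{16 \eps} \Big)^2 \leq \frac{1}{2 \eps} \int_I v^2 \leq C \Big( M + \frac{\delta}{\eps} \Big) \leq C \, \frac{\delta}{\eps} \,\cdot
\end{displaymath}
Hence $\delta / \eps \leq C$, and $M \leq C$, independently of $\delta$. So $X$ is bounded, and so is $Y$.

If $\alpha = 0$ and $t$ is good, $2 \pi \varrho_0 (t) = \int_{\{ u = t \}} |X| \, |dz|$. This is bounded, by Lemma~\ref{lemma level} applied to the dilates of $\phi$, and $\varrho$ is bounded by semicontinuity. \qed

\medskip

From now on, $M = \| X \|_\infty$. Since lifts have speed at most $M$:
\begin{equation}\label{trivial radius}
d (z) \geq \min \big( 1, \delta (z) / M \big) \,.
\end{equation}


\section{Boundary points}\label{sec boundary}

Let $B$ be the set of points of $\T$ at which $X$ has a non-zero angular limit. It has full measure. At such a point, $f' = 1/X$ has a finite angular limit, so $f$ has one too. We keep the same letters for the boundary functions. We say that $\xi \in B$ is \emph{transversal} if $\Im Y (\xi) \neq 0$, and then $\sigma (\xi) = \pm 1$ is the sign of $\Im Y (\xi)$.

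Theorem~\ref{theo main} will result from the following one.

\begin{theoreme}\label{theo transversal}
The set of transversal points has measure zero.
\end{theoreme}

Indeed, the bounded analytic function $Y$ then has real boundary values, so it is constant. If $n$ is the order of the zero of $\phi$ at $0$, this constant is $1/n$. Thus $z \phi' = n \phi$, that is, $\phi = c z^n$.

\subsection{Some lemmas}

\begin{lemme}\label{lemma lipschitz}
Let $F$ be $f$ or $Y$, and let $E \subseteq B$ be a measurable set at each point of which $F'$ has a finite angular limit. Then $E$ is a countable union of measurable sets on which $F$ is Lipschitz. Up to a null set, $E$ is also a countable union of compact sets on each of which
\begin{displaymath}
F (\e^{i x'}) - F (\e^{i x}) = (x' - x) \big( i\, \e^{i x} F' (\e^{i x}) + o\, (1) \big)
\end{displaymath}
uniformly as $x' - x \to 0$.
\end{lemme}

\noindent{\bf Proof.} Two close points $\e^{i x}$ and $\e^{i x'}$ are joined, inside the union of their Stolz angles, by a path of length $O\, (|x' - x|)$. Integrate $F'$ along it. For the first assertion, use the sets of points at which $|F'| \leq j$ in the Stolz angle truncated at height $1/j$. For the second one, use the sets, given by Egorov's theorem, on which $F'$ tends uniformly to its angular limit. \qed

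\medskip

For $F = f$, the derivative along the circle is $i / Y$, and its real part is $\Im Y / |Y|^2$. The area formula gives, for $q \geq 0$ measurable:
\begin{equation}\label{area formula}
\int_\R \ \sum_{\xi \in B,\ u (\xi) = t} q (\xi) \, dt = \int_B q \, \frac{|\Im Y|}{|Y|^2} \, dx \,.
\end{equation}
In particular, $u$ sends null subsets of $B$, as well as the set of non-transversal points of $B$, to null sets. On the other hand, a measurable set of transversal points whose image is null must itself be null. With $q = |Y|^2$, we also get:
\begin{equation}\label{finite ends}
\sum_{\xi \in B,\ u (\xi) = t} |Y (\xi)|^2 < \infty \qquad \text{for almost every } t \,.
\end{equation}

\begin{lemme}\label{lemma arc}
Let $\xi$ be transversal. For $\theta_1$ small, the segment $f (\xi) + i \sigma (\xi) \theta$, $0 < \theta < \theta_1$, has a unique lift which tends non-tangentially to $\xi$ as $\theta \to 0$.
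\end{lemme}

\noindent{\bf Proof.} In every Stolz angle at $\xi$, one has $f' = 1 / X (\xi) + o\, (1)$. So $f$ is injective near the vertex, and $f (z) = f (\xi) + (z - \xi) \big( 1 / X (\xi) + o\, (1) \big)$. The ray $\xi + i \sigma (\xi) X (\xi) \theta$ enters $\D$ non-tangentially, because $\Re \big( i \sigma (\xi) X (\xi) \overline{\xi} \big) = - |\Im Y (\xi)| < 0$. Rouch\'e's theorem gives the lift. \qed

\subsection{Proof of Theorem~\ref{theo transversal} for $\alpha < 0$}

Let $\xi$ be transversal. Along the arc of Lemma~\ref{lemma arc}, $u$ is equal to $u (\xi)$, while $(1 - |z|^2)^\alpha |X|^2$ tends to infinity. By \eqref{domination}, $u (\xi)$ is not good. The transversal points are thus sent by $u$ into a null set, and \eqref{area formula} ends the proof. \qed


\section{Sheets near their edge}\label{sec sheets}

In this section and the next one, $\alpha = 0$. The density of a sheet now stays bounded at its edge, and we have to differentiate the series $\varrho$ twice. By Koebe's theorem, its second derivatives are controlled by:
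\begin{equation}
\Phi (\zeta) = \sum_{f (z) = \zeta} \frac{|X (z)|^2}{d (z)^2} \,\cdot
\end{equation}

\begin{theoreme}\label{theo sum}
The function $\Phi$ is finite almost everywhere, and $(\log^+ \Phi)^{1/4}$ is locally integrable on ${\cal C}$.
\end{theoreme}

\subsection{Some lemmas}

Put $\ell (z) = \log \big( \e / \delta (z) \big)$, and let $\nu$ be the pull-back by $f$ of the \emph{finite} measure $dA / (\delta \ell^2)$. Its maximal function $\nu^\ast (\zeta) = \sup_{r \leq 1} r^{-2} \nu \big( D (\zeta, r) \big)$ satisfies:
\begin{equation}\label{maximal}
A (\{ \nu^\ast > T \}) \leq C / T \,.
\end{equation}

Fix $\zeta_0 = t_0 + i \theta_0 \in {\cal C}$. For $0 < r \leq 1$, let $U (r)$ be the set of $z \in f^{-1} \big( D (\zeta_0, r) \big)$ such that $s_z$ does \emph{not} extend to $D (\zeta_0, r)$. This is a union of components of $f^{-1} \big( D (\zeta_0, r) \big)$, and it increases with $r$. By \eqref{trivial radius}, for $r \leq 1/2$:
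\begin{equation}\label{shallow}
\delta (z) / M \leq d (z) < 2 r \qquad \text{for } z \in U (r) \,.
\end{equation}

The first lemma is a local form of Theorem~\ref{theo bounded}. It is the place where the invariance under rotations enters this section.

\begin{lemme}\label{lemma local}
If $\nu^\ast (\zeta_0) \leq T$, with $T \geq 1$, then $|X| \leq C\, T\, r\, \ell^4$ on $U (r)$, for $0 < r \leq 1$.
\end{lemme}

\noindent{\bf Proof.} Let $\Lambda (r) = \sup_{U (r)} |X| / \ell^4 \leq M$. We shall prove that, for $R \leq 1$:
\begin{equation}\label{recursion}
\Lambda (R / 64)^2 \leq C \big( T R\, \Lambda (R) + R^2 \big) \,.
\end{equation}
The numbers $\lambda_j = 64^j \Lambda (64^{-j})$ then satisfy $\lambda_{j + 1}^2 \leq C (T \lambda_j + 1)$. So $\lambda_j \leq C T$ for all $j$, and the lemma follows, since $\Lambda$ is non-decreasing.

Put $r = R / 8$ and $J = [\theta_0 - r/4, \theta_0 + r/4]$. For $\zeta \in D (\zeta_0, r)$, write $\varrho = P + E$, where $E (\zeta)$ is the sum of $|X (z)|^2$ over the preimages $z \in U (r)$. Then $P = \sum_j |s_j'|^2$, where the $s_j$ are the sheets defined on the whole of $D (\zeta_0, r)$.

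\smallskip

1) Let $t$ be good, with $|t - t_0| \leq r/4$. The function
\begin{displaymath}
p (\theta) = \varrho_0 (t) - \sum_j s_j' (t + i \theta) \, \overline{s_j' (t + i \overline{\theta})}
\end{displaymath}
is analytic in the complex disk $|\theta - \theta_0| < 3r/4$, and bounded there by $2 \sup \varrho$. On $J$, it is equal to $E (t + i \theta)$ almost everywhere, and it is at least $E (t + i \theta)$ everywhere, by \eqref{domination}. Its Taylor polynomial of degree $n \approx 2 \log (1/r)$ approximates it on $J$ within $C r^2$. By Markov's inequality, the maximum on $J$ of the modulus of a polynomial of degree $n$ is at most $C n^2$ times its mean. Hence:
\begin{equation}\label{markov}
\sup_{\theta \in J} E (t + i \theta) \leq C \log^2 (1/r) \Big( \frac{1}{r} \int_J E (t + i \theta) \, d\theta + r^2 \Big) \,.
\end{equation}

2) Fix $z_0 \in U (r / 8)$, and put $\delta_0 = \delta (z_0)$, $\ell_0 = \ell (z_0)$ and $L = (5 \ell_0)^4 \Lambda (R)$. Let $E_1$ be the part of the sum $E$ which comes from the points with $\delta (z) \geq \delta_0^4$. We claim that, for $|t - t_0| \leq r/4$:
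\begin{equation}\label{deep part}
\int_J E_1 (t + i \theta) \, d\theta \leq C L\, \ell_0^2\, T r^2 \,.
\end{equation}

Let $z \in U (r)$ with $\delta (z) \geq \delta_0^4$. On $D \big( z, \delta (z) / 2 \big)$, one has $\ell \leq 5 \ell_0$; so $|X| \leq L$ on the part of this disk which is in $U (R)$. Segments issued from $f (z)$ of length less than $\min \big( 2r, \delta (z) / 2L \big)$ therefore lift inside this part. As $d (z) < 2 r$, we must have $\delta (z) / 2L < 2 r$. Thus $s_z$ is defined on $D \big( f (z), \delta (z) / 2L \big) \subseteq D (\zeta_0, 3r)$, with values in $D \big( z, \delta (z) / 2 \big)$.

Suppose that $2^{- j - 1} < \delta (z) \leq 2^{-j}$, and put $r_j = 2^{-j} / 4L$. By subharmonicity, $\pi r_j^2 |X (z)|^2$ is at most the area of $s_z \big( D (f (z), r_j) \big)$. These images are contained in
\begin{displaymath}
A_j = f^{-1} \big( D (\zeta_0, 3r) \big) \cap \{ 2^{- j - 2} < \delta < 2^{- j + 1} \} \cap \{ \ell \leq 5 \ell_0 \} \,,
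\end{displaymath}
and they are disjoint for distinct preimages of one point $t + i \theta$. A given point of $A_j$ is covered only when $\theta$ lies in an interval of length $2 r_j$. The contribution of these $z$ to the integral in \eqref{deep part} is therefore at most:
\begin{displaymath}
\frac{C}{r_j} \, A (A_j) \leq C L\, \ell_0^2 \int_{A_j} \frac{dA}{\delta\, \ell^2} \,\cdot
\end{displaymath}
The sum over $j$ is at most $C L\, \ell_0^2 \, \nu \big( D (\zeta_0, 3r) \big)$, which gives \eqref{deep part}.

\smallskip

3) Let $\eps = \delta_0 / 2M$. By \eqref{shallow}, $\eps < r / 8$, and so $\log (1/r) \leq C \ell_0$. The sheet $s_{z_0}$ sends $D (f (z_0), \eps) \subseteq D (\zeta_0, r/4)$ into $U (r)$. By subharmonicity:
\begin{displaymath}
|X (z_0)|^2 \leq \frac{C}{\eps} \int_{|t - u (z_0)| < \eps} \ \sup_{\theta \in J} E (t + i \theta) \, dt \,.
\end{displaymath}
The integral of $E - E_1$ is at most the area of $\{ \delta < \delta_0^4 \}$, hence at most $2 \pi \delta_0^4$. With \eqref{markov} and \eqref{deep part}, and since $\delta_0 \leq C r$, we get:
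\begin{displaymath}
|X (z_0)|^2 \leq C \ell_0^2 \Big( L\, \ell_0^2\, T r + \frac{\delta_0^4}{\eps r} + r^2 \Big)
\leq C \ell_0^8 \big( T r \Lambda (R) + r^2 \big) \,.
\end{displaymath}
This is \eqref{recursion}. \qed

\bigskip

The logarithmic loss in Lemma~\ref{lemma local} is too large for the lemma to give Theorem~\ref{theo sum} directly. We use it to show that, below a point where a sheet is near its edge, the function
\begin{displaymath}
g = \log (1 / |X|) \geq - \log M
\end{displaymath}
often keeps nearly the same value. A given part of the boundary can then be used at few scales only.

Let $N$ be a large integer, $K = 100 \log N$ and $\delta_N = \e^{- 5 N}$. For an integer $k$ with $N \leq k < 2N$, we put $R = \e^{- k}$ and:
\begin{align*}
Z_k & = \{ z \,;\ \nu^\ast \big( f (z) \big) \leq N \,, \quad R / \e \leq d (z) < R \,, \quad \delta (z) \geq R^2 / N^3 \} \,, \\
\Sigma_k & = \{ z \,;\ \delta (z) = \delta_N \,, \quad |g (z) - k| \leq 2 K \} \,.
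\end{align*}

\begin{lemme}\label{lemma frozen}
For $N$ large enough, $N \leq k < 2N$, and $z \in Z_k$:

1) the harmonic measure of $\Sigma_k$ at $z$, in the disk $D (0, 1 - \delta_N)$, is at least $c$;

2) $\delta (z) \leq C K R \, |X (z)|$.
\end{lemme}

\noindent{\bf Proof.} Put $\zeta_0 = f (z)$ and $\delta = \delta (z)$; note that $\delta / \delta_N$ is large. For $R \leq r \leq 1$, the component of $f^{-1} \big( D (\zeta_0, r) \big)$ which contains $z$ is in $U (r)$. So Lemma~\ref{lemma local} gives:
\begin{equation}\label{tract}
|X (z')| \leq C N^5 r
\end{equation}
whenever $r \geq R$, $\delta (z') \geq \delta_N$, and $z'$ is joined to $z$ by a path along which a continuous determination of $f$ stays in $D (\zeta_0, r)$. (For $r > 1$, this is trivial.)

Since $d (z) < R$, some segment of length less than $R$ issued from $\zeta_0$ has a lift, issued from $z$, which leaves every compact subset of $\D$. By \eqref{tract}, this lift has speed at most $C N^5 R$ until it leaves $D (z, \delta / 2)$. Hence:
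\begin{equation}\label{depth}
\delta \leq C N^5 R^2 \,.
\end{equation}
Let $c_1$ be the constant of Beurling's theorem. The lift also leaves $D (z, c_1 \delta / 4)$; so it contains a point $z_1$ of this disk with $|X (z_1)| \geq c_1 \delta / 4R$. As $\delta \geq R^2 / N^3$, we get $g (z_1) \leq k + 4 \log N$.

\smallskip

1) Let $\Gamma = \{ g \geq k + K \}$; this set contains the zeros of $\phi$. Run a Brownian motion $(\omega_\tau)$ from $z_1$. Stop it at the first time $\tau_0$ at which it hits $\Gamma$, or hits the circle $\{ |z'| = 1 - \delta_N \}$, or leaves $D (z_1, L_0 \delta)$. Here $L_0$ is an absolute constant, so large that Brownian motion leaves $D (z_1, L_0 \delta)$ before hitting this circle with probability at most $1/10$.

Let $D = \sup_{\tau \leq \tau_0} |f (\omega_\tau) - f (z_1)|$, for a continuous determination of $f$. Up to the time $\tau_0$, one has $|f'| \leq \e^{k + K}$; moreover $\esp\, \tau_0 \leq C \delta^2$. Doob's inequality and \eqref{depth} give:
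\begin{displaymath}
\esp\, D^2 \leq C\, \e^{2k + 2K} \delta^2 \leq C N^{10} \e^{2K} R^2 \,.
\end{displaymath}
Put $H = g (\omega_{\tau_0}) - k \leq K$. By \eqref{tract}, $\e^{- H} \leq C N^5 (2 + D / R)$. For $N$ large, we thus have $\esp\, \e^{- 2 H} \leq N^{22} \e^{2K}$, and:
\begin{equation}\label{tail}
\P (H < - K - 11 \log N - x) \leq \e^{- 2 x} \,, \qquad x \geq 0 \,.
\end{equation}
The stopped process $g (\omega_\tau)$ is a bounded martingale, so $\esp\, H \leq 4 \log N$. If $p = \P (H = K)$, we deduce from \eqref{tail} that:
\begin{displaymath}
4 \log N \geq p K - (1 - p) (K + 11 \log N) - 1/2 \,.
\end{displaymath}
As $K = 100 \log N$, this gives $p \leq 115/211 + o\, (1) < 3/5$. By \eqref{tail} again, $\P (H < - 2K) = o\, (1)$. Consequently $\omega_{\tau_0} \in \Sigma_k$ with probability at least $1/4$. This proves 1) at $z_1$, and at $z$ by Harnack's inequality.

\smallskip

2) Since $p < 3/5$, Beurling's theorem gives a circle with center $z_1$ and radius between $c_1 \delta$ and $\delta / 4$ which does not meet $\Gamma$. On this circle, by \eqref{depth}:
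\begin{displaymath}
\Big| \oint \frac{\phi'}{\phi} \, dz \Big| \leq 2 \pi \delta\, \e^{k + K} \leq C N^{105} R < 2 \pi \,.
\end{displaymath}
So $\phi$ has no zero inside it. There, $g$ is harmonic, and $g < k + K$ by the maximum principle.

On $D (z_1, c_1 \delta)$, we thus have $|f - f (z_1)| \leq \delta\, \e^{k + K} \leq C N^5 \e^K R$, and then $g \geq k - 2K$, by \eqref{tract}. It follows that $|\nabla g| \leq C K / \delta$ on $D (z, c_1 \delta / 2)$. Hence $|X| \leq 2 |X (z)|$ on $D (z, c \delta / K)$, and
\begin{displaymath}
R > d (z) \geq \min \Big( 1, \frac{c\, \delta}{2 K |X (z)|} \Big) \,.
\end{displaymath}
This gives 2). \qed

\subsection{Proof of Theorem~\ref{theo sum}}

By Lemma~\ref{lemma frozen}, 1), and the mean value property, the trace of $Z_k$ on any circle centered at $0$ has normalized length at most $C\, m (\Sigma_k)$. With part 2) of the lemma, we get:
\begin{displaymath}
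\int_{Z_k} \min (|X|^{-2}, R^{-2}) \, dA
\leq C\, m (\Sigma_k) \int_0^\infty \min \Big( \frac{K^2 R^2}{\delta^2}, \frac{1}{R^2} \Big) \, d\delta
\leq C K\, m (\Sigma_k) \,.
\end{displaymath}
The integral of the same function over $\{ \delta < R^2 / N^3 \}$ is at most $C / N^3$.

A point belongs to at most $4K + 1$ of the sets $\Sigma_k$, and $g \geq N / 2$ on each of them. Moreover, the means of the non-negative function $g + \log M$ on the circles of radius at least $1/2$ are bounded, by Jensen's formula. Therefore $\sum_{N \leq k < 2N} m (\Sigma_k) \leq C K / N$. Using \eqref{change}, we obtain:
\begin{displaymath}
\int_{\{ \nu^\ast \leq N \}} \ \sum_{\substack{f (z) = \zeta \\ \e^{- 2N} \leq d (z) < \e^{- N}}}
\min \Big( 1, \frac{|X (z)|^2}{d (z)^2} \Big) \, dA (\zeta) \leq C\, \frac{\log^2 N}{N} \,\cdot
\end{displaymath}

Add these inequalities for $N, 2N, 4N, \ldots$, and use \eqref{maximal}. Outside a set of area at most $C N^{-1/2}$, the sum of $\min (1, |X|^2 / d^2)$ over the preimages with $d < \e^{- N}$ is less than $1$. The sum of $|X|^2 / d^2$ over these preimages is then less than $1$ too. The other preimages contribute at most $\e^{2N} \sup \varrho$. Hence, for all large $N$:
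\begin{displaymath}
A (\{ \Phi > C \e^{2N} \}) \leq C N^{-1/2} \,,
\end{displaymath}
and both assertions follow. \qed


\section{The matching conditions}\label{sec matching}

\subsection{Derivatives of the density}

For $\zeta \in {\cal C}$, consider the following sums over the preimages of $\zeta$:
\begin{displaymath}
S (\zeta) = \sum |s_z'' (\zeta)|^2 = \sum |X X'|^2 \,, \qquad
Q (\zeta) = \sum s_z'' (\zeta) \, \overline{s_z' (\zeta)} = \sum |X|^2 X' \,.
\end{displaymath}
By Koebe's theorem, $S \leq C \Phi$, and $Q$ converges absolutely wherever $\Phi < \infty$.

\begin{lemme}\label{lemma radial}
There are functions $S_0$ and $Q_0$ on $\R$ such that, for almost every $t$, one has $S (t + i \theta) \leq S_0 (t) < \infty$ for every $\theta$, and $Q (t + i \theta) = Q_0 (t)$ for almost every $\theta$. Moreover, $(\log^+ S_0)^{1/4}$ is locally integrable.
\end{lemme}

\noindent{\bf Proof.} Let $\Phi_r$ be the part of the sum $\Phi$ which comes from the points with $d < r$. It decreases to $0$ almost everywhere as $r \to 0$. By Egorov's theorem, almost every $\zeta$ belongs to, and is a density point of, a set $E$ on which $\Phi < \infty$ and $\Phi_r \to 0$ uniformly. We claim that, as $\eta \to 0$ with $\zeta + \eta \in E$:
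\begin{equation}\label{taylor}
\varrho (\zeta + \eta) = \varrho (\zeta) + 2 \Re \big( Q (\zeta) \eta \big) + \Re (Q_2\, \eta^2) + S (\zeta) |\eta|^2 + o\, (|\eta|^2) \,,
\end{equation}
where $Q_2 = \sum s_z''' (\zeta)\, \overline{s_z' (\zeta)}$.

Put $r = |\eta|$. The sheets over $\zeta$ with $d \geq 2r$ give distinct preimages of $\zeta + \eta$. The other preimages of $\zeta + \eta$ have $d < 3r$, so they contribute at most $9 r^2 \Phi_{3r} (\zeta + \eta) = o\, (r^2)$ to the left-hand side.

For a sheet over $\zeta$ with $d \geq 2r$, Koebe's theorem bounds the second order Taylor remainder of $|s_z'|^2$ by $C |X|^2 r^3 / d^3$. The sum of these remainders is $o\, (r^2)$, by dominated convergence. Finally, the sheets over $\zeta$ with $d < 2r$ contribute at most $C r^2 \Phi_{2r} (\zeta) = o\, (r^2)$ to the polynomial in the right-hand side. This proves \eqref{taylor}.

If $\zeta$ and $\zeta'$ are two such points with the same real part, then $\varrho (\zeta + \eta) = \varrho (\zeta' + \eta)$ for almost every $\eta$. The difference of the two polynomials is $o\, (|\eta|^2)$ on a set of density $1$ at $0$, hence it vanishes. So $Q$ and $S$ are equal almost everywhere to functions $Q_0$ and $S_0$ of $t$. The inequality for every $\theta$ follows from the lower semicontinuity of $S$. The last assertion follows from $S \leq C \Phi$ and Theorem~\ref{theo sum}. \qed

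\begin{lemme}\label{lemma second}
The functions $X'$ and $Y'$ have finite angular limits at almost every transversal point.
\end{lemme}

\noindent{\bf Proof.} By \eqref{area formula}, for almost every transversal $\xi$, the number $u (\xi)$ is a Lebesgue point of $(\log^+ S_0)^{1/4}$. Let $z$ be in a Stolz angle at such a point, close to the vertex. Then $|u (z) - u (\xi)| \leq C_\xi\, \delta (z)$.

By \eqref{trivial radius}, the function $v = \log^+ |s_z''|$ is subharmonic on $D \big( f (z), \delta (z) / M \big)$, and $v (t + i \theta) \leq \log^+ S_0 (t)$ almost everywhere there. The Hardy-Littlewood inequality, with $p = 1/4$, gives:
\begin{displaymath}
\big( \log^+ |X X' (z)| \big)^{1/4} \leq \frac{C}{\delta (z)} \int_{|t - u (\xi)| \leq C'_\xi \delta (z)} (\log^+ S_0)^{1/4} \, dt \leq C''_\xi \,.
\end{displaymath}
By Privalov's theorem, $X X'$ has finite angular limits at almost every transversal point. So have $X'$ and $Y'$, since $X (\xi) \neq 0$. \qed

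\subsection{Sheets which end at the same point}

The first identity below resembles the reflection law for segregated configurations (see \cite{TT}).

\begin{lemme}\label{lemma jumps}
For almost every $t$ and for every $\theta_0$, the following sums over the transversal points $\xi$ with $f (\xi) = t + i \theta_0$ converge absolutely, and:
\begin{equation}\label{jumps}
\sum \sigma (\xi) \, |Y (\xi)|^2 = 0 \,, \qquad \sum \sigma (\xi) \, |Y (\xi)|^2 \, X' (\xi) = 0 \,.
\end{equation}
\end{lemme}

\noindent{\bf Proof.} We may assume that $t$ is good, and that \eqref{finite ends} and Lemma~\ref{lemma radial} hold for $t$. By \eqref{area formula} and Lemma~\ref{lemma second}, we may also assume that every $\xi \in B$ with $u (\xi) = t$ is transversal, and that $X'$ has an angular limit at each of these points.

Let $\gamma_j \colon I_j \to \D$ be all the maximal lifts of the path $\theta \mapsto t + i \theta$, $\theta \in \R$. They are countably many, and for each $\theta$ the points $\gamma_j (\theta)$, with $I_j \ni \theta$, enumerate $f^{-1} (t + i \theta)$. Put $v_j = X \circ \gamma_j$ and $w_j = v_j' = i\, (X X') \circ \gamma_j$ on $I_j$, and $v_j = w_j = 0$ elsewhere. The vectors ${\bf v} = (v_j)$ and ${\bf w} = (w_j)$ of $\ell^2$ satisfy $\| {\bf w} \|^2 \leq S_0 (t)$ everywhere, and:
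\begin{equation}\label{constant}
\| {\bf v} \|^2 = \varrho_0 (t) \,, \qquad \langle {\bf w}, {\bf v} \rangle = i\, Q_0 (t) \qquad \text{almost everywhere} \,.
\end{equation}

1) The functions $\gamma_j$ and $v_j$ are Lipschitz on $I_j$. At a finite endpoint $\theta_1$ of $I_j$, the curve $\gamma_j$ therefore tends to some $\xi \in \T$, and $v_j$ has a limit $a$.

Suppose that $a \neq 0$. By Lindel\"of's theorem, $\xi \in B$, $X (\xi) = a$, and $f' = 1/X$ is bounded between the curve and the radius, near $\xi$. The curve has a tangent at $\xi$, since $\gamma_j' = i v_j$. A point of the curve is thus joined to the radius by a short arc on which $f'$ is bounded, and $f (\xi) = t + i \theta_1$. Hence $\xi$ is transversal, the approach is non-tangential, and $\gamma_j$ is the lift given by Lemma~\ref{lemma arc}. In particular, $\theta_1$ is the left endpoint of $I_j$ if $\sigma (\xi) = 1$, and the right one if $\sigma (\xi) = - 1$.

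Conversely, by Lemma~\ref{lemma arc}, every transversal $\xi$ with $f (\xi) = t + i \theta_1$ arises in this way from exactly one $\gamma_j$. By \eqref{finite ends}, the sum of $|a|^2$ over the endpoints lying in a bounded interval is finite.

\smallskip

2) For $\theta' < \theta$, Minkowski's inequality gives:
\begin{displaymath}
\| {\bf v} (\theta) - {\bf v} (\theta') \| \leq S_0 (t)^{1/2} \, (\theta - \theta') + \Big( 2 \sum |a|^2 \Big)^{1/2} \,,
\end{displaymath}
where the sum runs over the endpoints lying in $[\theta', \theta]$. So ${\bf v}$ has one-sided limits ${\bf v}_+$ and ${\bf v}_-$ at $\theta_0$, for the norm of $\ell^2$.

The coordinates $j$ with $\theta_0 \in I_j$ are the same in ${\bf v}_+$ and ${\bf v}_-$. The other non-zero coordinates of ${\bf v}_\pm$ are the numbers $X (\xi)$, with $f (\xi) = t + i \theta_0$ and $\sigma (\xi) = \pm 1$. By \eqref{constant}, $\| {\bf v}_+ \| = \| {\bf v}_- \|$, which is the first identity, since $|X| = |Y|$ on $\T$.

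If the coordinate $j$ of ${\bf v}_+$ is not zero, $w_j$ has a right limit at $\theta_0$. This limit is $w_j (\theta_0)$ if $\theta_0 \in I_j$, and $i X (\xi) X' (\xi)$ otherwise. As ${\bf w}$ is bounded in $\ell^2$, the right limit of $\langle {\bf w}, {\bf v} \rangle$ exists and can be computed term by term, the series being absolutely convergent. The same holds on the left. By \eqref{constant}, the two limits are equal, and this is the second identity. \qed

\bigskip

For a transversal point at which $Y'$ has an angular limit, put:
\begin{equation}\label{tangent}
\tau (\xi) = \frac{i\, \overline{Y}}{\Im Y} = 1 + i \cot (\arg Y) \,, \qquad
\kappa (\xi) = \frac{|Y|^2}{\Im Y} \, \Re \Big( \frac{\xi\, Y'}{Y} \Big) \,.
\end{equation}
By Lemma~\ref{lemma lipschitz}, these are the derivatives of $f$ and of $\arg Y$ along $\T$, when $t = u (\xi)$ is taken as the parameter. They describe the tangent and the curvature of the edge, and they depend only on the point of ${\cal C}$:

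\begin{lemme}\label{lemma locality}
For almost every $t$, any two transversal points $\xi_1$, $\xi_2$ with $f (\xi_1) = f (\xi_2)$ and $u (\xi_1) = t$ satisfy $\tau (\xi_1) = \tau (\xi_2)$ and $\kappa (\xi_1) = \kappa (\xi_2)$.
\end{lemme}

\noindent{\bf Proof.} By Lemmas~\ref{lemma lipschitz} and \ref{lemma second}, the transversal points form, up to a null set, a countable union of compact sets $B_i$ on which $f$ and $Y$ are differentiable with the expected derivatives. Subdividing, we may assume that $u$ is bi-Lipschitz on each $B_i$. The null set has a null image, by \eqref{area formula}.

Regard $f$, $Y$, $\tau$ and $\kappa$, restricted to $B_i$, as functions $f_i$, $Y_i$, $\tau_i$ and $\kappa_i$ of $t \in u (B_i)$. At the non-isolated points of this set:
\begin{displaymath}
\frac{d f_i}{dt} = \tau_i \,, \qquad \frac{d \tau_i}{dt} = - \frac{i\, \kappa_i}{\sin^2 (\arg Y_i)} = - i\, |\tau_i|^2 \kappa_i \,.
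\end{displaymath}
At the non-isolated points of the set $\{ f_i = f_j \}$, we thus have $\tau_i = \tau_j$. At the non-isolated points of $\{ \tau_i = \tau_j \}$, we have $\kappa_i = \kappa_j$. Only countably many values of $t$ have been excluded at this last stage. \qed

\subsection{Proof of Theorem~\ref{theo transversal} for $\alpha = 0$}

Suppose that the set of transversal points has positive measure. By \eqref{area formula}, its image by $u$ is not null. We can therefore find a transversal point $\xi_0$ such that Lemmas~\ref{lemma jumps} and \ref{lemma locality} hold for $t = u (\xi_0)$. Let $\tau$ and $\kappa$ be the common values of \eqref{tangent} at the transversal points $\xi$ with $f (\xi) = f (\xi_0)$.

Since $X' = Y + z Y'$, we have at each of these points:
\begin{displaymath}
\tau\, X' (\xi) = \frac{i\, |Y|^2}{\Im Y} \Big( 1 + \frac{\xi\, Y'}{Y} \Big) \,, \qquad \text{so} \qquad
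\Im \big( \tau\, X' (\xi) \big) = \frac{|Y|^2}{\Im Y} + \kappa \,.
\end{displaymath}
Multiply the second identity in \eqref{jumps} by $\tau$ and take the imaginary part. Using the first identity, we get:
\begin{displaymath}
0 = \sum \frac{|Y (\xi)|^4}{|\Im Y (\xi)|} + \kappa \sum \sigma (\xi)\, |Y (\xi)|^2 = \sum \frac{|Y (\xi)|^4}{|\Im Y (\xi)|} \,\cdot
\end{displaymath}
This is absurd: all the terms are positive, and $\xi_0$ gives one of them.

That proves Theorem~\ref{theo transversal}, and with it Theorem~\ref{theo main}. \qed


\section{Comparison with the Hardy space}\label{sec comparison}

As in \cite{LLQR}, let $W (\xi, h) = \{ w \in \D \,;\ |w| \geq 1 - h, \ |\arg (w \overline{\xi})| \leq \pi h \}$ be the Carleson window of center $\xi \in \T$ and size $0 < h < 1$.

\begin{corollaire}\label{coro}
Let $- 1 < \alpha \leq 0$ and let $\phi$ be a non-constant analytic self-map of $\D$. The following assertions are equivalent:

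1) the functions $1, \phi, \phi^2, \ldots$ are pairwise orthogonal in ${\mathfrak B}^2_\alpha$;

2) the operator $C_\phi^\ast C_\phi$ on ${\mathfrak B}^2_\alpha$ is diagonal in the basis of monomials;

3) there is a rotation-invariant probability $\mu$ on $\overline{\D}$ such that $\| F \circ \phi \|_{{\mathfrak B}^2_\alpha} = \| F \|_{L^2 (\mu)}$ for every polynomial $F$;

4) for every $0 < h < 1$, ${\cal A}_{\alpha, \phi} \big( W (\xi, h) \big)$ does not depend on $\xi$;

5) $\phi (z) = c z^n$, with $0 < |c| \leq 1$ and $n \geq 1$.
\end{corollaire}

\noindent{\bf Proof.} It is clear that 5) implies 3) and 4), that 3) implies 1), and that 1) and 2) are equivalent.

If 1) holds, $\int w^j \overline{w}^k \, d{\cal A}_{\alpha, \phi} = 0$ for $j \neq k$; so ${\cal A}_{\alpha, \phi}$ is invariant under rotations, by the Stone-Weierstrass theorem.

If 4) holds, take the Fourier coefficient of order $p \neq 0$ with respect to $\xi$. We get:
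\begin{displaymath}
\sin (p \pi h) \int_{\{ |w| \geq 1 - h \}} (\overline{w} / |w|)^p \, d{\cal A}_{\alpha, \phi} (w) = 0 \,.
\end{displaymath}
The integral thus vanishes for every irrational $h$, and ${\cal A}_{\alpha, \phi}$ is again invariant under rotations.

In both cases $\phi (0) = \int w \, d{\cal A}_{\alpha, \phi} = 0$, and Theorem~\ref{theo main} gives 5). \qed

\medskip

Multiplying a bounded function by a small constant, we obtain \eqref{main}.

\bigskip

\noindent{\bf Remarks.}\par
1) The measures ${\cal A}_\alpha$ tend to $m$ as $\alpha \to - 1$, but Corollary~\ref{coro} fails completely at the limit. For instance, Bishop's theorem \cite{Bishop} gives a symbol with $m_\phi = {\cal A}_0$, so that $C_\phi$ embeds ${\mathfrak B}^2$ isometrically into $H^2$. The lower bound on $\alpha$ thus cannot be relaxed to include the Hardy space.

\smallskip

2) We do not know whether Theorem~\ref{theo main} holds for $\alpha > 0$. The proof of Theorem~\ref{theo bounded} breaks down, because the weight then hides large values of $\phi / \phi'$ near the circle.

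\smallskip

3) Theorem~\ref{theo main} says that if ${\cal A}_{\e^{i \theta} \phi} = {\cal A}_\phi$ for every $\theta$, then each $\e^{i \theta} \phi$ is obtained from $\phi$ by a rotation of the variable. One may ask whether, more generally, two bounded analytic functions with the same pull-back of the area measure always differ by a rotation of the variable. We leave this open.


\end{document}
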